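\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{ques}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ra}{\rightarrow}

\title{Steinhaus Sets for Integral Lattices and ADC Forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
To a quadratic form $Q$ we attach the bilinear form $B(x,y) = Q(x+y)-Q(x)-Q(y)$, so that $B(x,x) = 2Q(x)$. Forms in characteristic zero are always nondegenerate. Over a finite field we allow degenerate forms, and we call $x$ \textbf{singular} if $Q(x) = 0$.

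\medskip\noindent
Lattices in $\R^n$ have rank $n$. A \textbf{copy} of such a lattice $L$ is a set $x + \rho L$ with $x \in \R^n$ and $\rho \in \SO(n)$.

\section*{Introduction}
\noindent
A \textbf{Steinhaus set} for a lattice $L \subset \R^n$ is a subset of $\R^n$ which meets every copy of $L$ in exactly one point. Call $L$ \textbf{arithmetic} if, for some $c > 0$, the form $Q(x) = c\|x\|^2$ takes integer values on $L$. Our aim is to show that in all large dimensions no arithmetic lattice has a Steinhaus set. No measurability or other regularity is assumed.

\medskip\noindent
The subject has two landmarks, which point in opposite directions. The first answers a question asked by Steinhaus in the 1950s.

\begin{thm}[Jackson--Mauldin \cite{JM}]
\label{JMTHM}
There is a Steinhaus set for $\Z^2$. It can be chosen so that the squared distance between two distinct points is never an integer.
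\end{thm}

\begin{thm}[Chan--Mauldin \cite{CM}]
\label{CMTHM}
For $n \geq 3$, no arithmetic lattice in $\R^n$ has a Lebesgue measurable Steinhaus set.
\end{thm}

\noindent
For $\Z^n$, Theorem \ref{CMTHM} is due to Kolountzakis and Wolff \cite{KW}. The general case builds on a second proof by Kolountzakis and Papadimitrakis \cite{KP}; see also \cite{MY}. These arguments take the Fourier transform of the set. They say nothing about sets constructed, as in Theorem \ref{JMTHM}, by transfinite induction.

Jackson and Mauldin pointed out that the unrestricted problem makes sense for other lattices and in other dimensions \cite{JM}, \cite{HJL}. For $n \geq 3$ the only obstruction we know of in the literature is an observation of Goldstein \cite[\S 1]{GM}: if $n \geq 4$, the distance from a point of $\Z^n$ to a point of $(\frac12,\frac12,\frac12,\frac12,0,\ldots,0) + \Z^n$ is the length of a vector of $\Z^n$, so $\Z^n$ has no Steinhaus set. This uses a larger lattice with the same set of lengths. There is no such lattice for $E_8$ or for the Leech lattice, nor for any maximal integral lattice.

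\medskip\noindent
Our first result applies to every arithmetic lattice, and to every multiplicity.

\begin{thm}
\label{MAIN1}
Let $L \subset \R^n$ be an arithmetic lattice, $n \geq 5$, and let $k \geq 1$. If some subset of $\R^n$ meets every copy of $L$ in exactly $k$ points, then
\[ 2^{\lfloor (n-5)/8 \rfloor} \mid k. \]
In particular, for $n \geq 13$ no arithmetic lattice in $\R^n$ has a Steinhaus set.
\end{thm}

\noindent
The stronger property in Theorem \ref{JMTHM} breaks down much earlier.

\begin{thm}
\label{MAIN2}
Let $Q$ be a positive definite integer-valued quadratic form on a $\Z$-lattice $L$ of rank $n$, and put $V = L \otimes \Q$. Suppose that either \\
a) $n \geq 5$, or \\
b) for some prime $p \geq 5$, the lattice $L \otimes \Z_p$ is isotropic but not unimodular. \\
Then every set of representatives for $V/L$ contains points $s \neq t$ with $Q(s-t) \in \Z$.
\end{thm}

\noindent
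To apply this to Steinhaus sets one needs the integer $Q(s-t)$ to be a value of $Q$ on $L$. In the terminology of Clark \cite{Clark}, $Q$ is an \textbf{ADC form} if $Q(V) \cap \Z = Q(L)$. (Goldstein and Mauldin \cite{GM} use this property of the sum of three squares for the same purpose.) In four or more variables the positive ADC forms are exactly those which represent every positive integer \cite[\S 4.3]{Clark}.

\begin{cor}
\label{ADCCOR}
Let $L \subset \R^n$ be a lattice on which $Q(x) = c\|x\|^2$ is an ADC form satisfying a) or b) of Theorem \ref{MAIN2}. Then $L$ has no Steinhaus set.
\end{cor}

\noindent
Thus there is no Steinhaus set for $A_n$ ($n \geq 4$), $D_n$ ($n \geq 5$), $E_6$, $E_7$, $E_8$ or the Leech lattice, nor for the lattice $\Z \times \Z \times \sqrt5\,\Z$ in $\R^3$. Our results do not decide the case of $\Z^3$, and below dimension $13$ they do not cover all arithmetic lattices.

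\medskip\noindent
The obstructions are $p$-adic. In \S 1 we reduce Theorem \ref{MAIN2} to a question about lattices over $\Z_p$. In \S 2 a parity argument at $p = 2$ disposes of all ranks $n \geq 7$. In \S 3 we turn to odd primes dividing the discriminant. There a theorem of Ball, Govaerts and Storme on ovoids forces a putative set of representatives to be nearly linear, and we show that this is impossible. In \S 4, which depends on \S 2 but not on \S 3, we prove Theorem \ref{MAIN1}. A general lattice omits some lengths, so we replace the condition on distances by linear conditions on numbers of points, and show that the parity argument survives.

\section{Separated Transversals}

\subsection{Lattices}
Let $R$ be $\Z$ or $\Z_p$, and let $M$ be an $R$-lattice spanning a quadratic space $(W,Q)$. Its dual is $M^{\#} = \{x \in W \mid B(x,M) \subset R\}$. We say that $M$ is \textbf{integral} if $Q(M) \subset R$, \textbf{unimodular} if moreover $M = M^{\#}$, and \textbf{maximal} if it is maximal among integral lattices. We write $\HH$ for the lattice with form $xy$, $\langle a \rangle$ for the lattice with form $ax^2$, and $M(a)$ for $M$ with its form multiplied by $a$. A subscript $p$ denotes completion at $p$.

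We use freely Witt's theorem, Jordan splittings and Hilbert reciprocity \cite{OMeara}. We also use the lemma behind the Chevalley--Warning theorem: a polynomial of degree less than $d(p-1)$ sums to zero over $\F_p^d$. In particular, a quadratic form in at least three variables over $\F_p$ has a nonzero singular vector.

Let $M$ be an integral $\Z_p$-lattice. By Hensel's lemma, a singular vector of $M/pM$ outside the radical of $B$ lifts to an isotropic vector of $M$, and this vector lies in an orthogonal summand isometric to $\HH$. For odd $p$, a unimodular lattice is determined by its rank and the square class of its determinant, and a maximal lattice has the form
\begin{equation}
\label{MAXEQ}
U \perp A(p), \qquad U, A \text{ unimodular}, \quad A/pA \text{ anisotropic}.
\end{equation}
Here $A$ has rank at most $2$.

\subsection{ADC forms}
Let $M$ be integral. A \textbf{separated transversal} for $M$ is a set $T \subset W$ which meets each coset of $M$ exactly once and satisfies $Q(s-t) \notin R$ for all distinct $s,t \in T$. Theorem \ref{MAIN2} asserts that $L$ has no separated transversal.

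\begin{proof}[Proof of Corollary \ref{ADCCOR}, assuming Theorem \ref{MAIN2}]
If $S$ is a Steinhaus set for $L$, then $S \cap V$ is a set of representatives for $V/L$. So there are $s \neq t$ in $S \cap V$ with $Q(s-t) \in \Z$, and hence $v \in L$ with $Q(v) = Q(s-t)$. As $n \geq 2$, some rotation $\rho$ takes $v$ to $s-t$. The copy $t + \rho L$ then contains both $s$ and $t$.
\end{proof}

\noindent
Example 1.1: On $A_4$ take $Q(x) = \frac12\|x\|^2$. The squared covering radius of $A_4$ is $\frac65$, so for each $x \in V$ there is $y \in A_4$ with $Q(x-y) \leq \frac35 < 1$. By the Aubry--Davenport--Cassels theorem, in the form given in \cite[\S 2.3]{Clark}, $Q$ is ADC. Hence it represents every positive integer. The same is then true for $A_n$ and $D_n$ with $n \geq 5$ and for $E_6$, $E_7$, $E_8$, since they contain $A_4$. These satisfy a), and $A_4$ itself satisfies b) with $p = 5$.

\medskip\noindent
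Example 1.2: The form $x^2+y^2+5z^2$ represents exactly the positive integers not of the shape $4^a(8b+3)$ \cite{Dickson}. This condition depends only on the square class, so the form is ADC. Over $\Z_5$ it is $\HH \perp \langle 5 \rangle$, so b) holds.

\subsection{Localization}

\begin{lemma}
\label{LOCLEMMA}
a) If an integral $\Z$-lattice $L$ has a separated transversal, so does each $L_p$. \\
b) If $M_1 \perp M_2$ has a separated transversal, so does $M_1$. \\
c) Let $T$ be a separated transversal for $M$. Then $M$ is maximal, and $T$ is a separated transversal for $gM$ for every isometry $g$ of $W$.
\end{lemma}
\begin{proof}
a) Intersect the transversal with $L[\frac1p]$. We have $L[\frac1p]/L \cong V_p/L_p$, and an element of $\Z[\frac1p]$ which is not in $\Z$ is not in $\Z_p$.

b) Take the points whose second component lies in $M_2$, and project them to the span of $M_1$. This does not change $Q(s-t)$ modulo $R$.

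c) A coset of an integral lattice contains at most one point of $T$. So no integral lattice properly contains $M$. A coset of $M + gM$ contains $[M+gM:M] = [M+gM:gM]$ points of $T$, so each coset of $gM$ inside it contains exactly one.
\end{proof}

\section{A Parity Obstruction}

\begin{lemma}
\label{CYCLELEMMA}
In a quadratic space of dimension at least $4$ over $\F_2$, the nonzero singular vectors are odd in number and have sum zero.
\end{lemma}
\begin{proof}
The polynomials $1+Q(x)$ and $x_i(1+Q(x))$ have degree at most $3$, so they sum to zero over the space.
\end{proof}

\begin{prop}
\label{PARITYPROP}
Let $M$ be an integral $\Z_2$-lattice of rank $n$, let $E = M/2M$, and let $E^{\perp}$ be the radical of $B$ on $E$. Suppose that either \\
(i) $n \geq 5$ and $E^{\perp}$ contains a nonzero singular vector, or \\
(ii) $n \geq 7$. \\
Then for every section $\sigma: E \ra M$ of the reduction map there are $x \neq y$ with $Q(\sigma x - \sigma y) \in 4\Z_2$. Consequently $M$ has no separated transversal.
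\end{prop}
\begin{proof}
{\sc Claim}: There are disjoint, mutually orthogonal sets $X$, $Y$ of nonzero singular vectors of $E$, both of odd size, such that
\[ \sum_{x \in X} x = 0, \qquad \sum_{y \in Y} y \in E^{\perp}. \]
If $e \in E^{\perp}$ is nonzero and singular, take $Y = \{e\}$, and obtain $X$ by applying Lemma \ref{CYCLELEMMA} to a complement of $\F_2 e$.

Otherwise $n \geq 7$. As $Q$ is additive on $E^{\perp}$, we have $\dim E^{\perp} \leq 1$; also $\dim E^{\perp} \equiv n \pmod 2$. Choosing a nonzero singular vector $x$, and then one in $x^{\perp}/\F_2 x$, we get a totally singular plane $P$. Put $X = P \setminus \{0\}$. Since $P \cap E^{\perp} = 0$, we may write $P^{\perp} = P \oplus E'$ with $E' \supset E^{\perp}$ and $\dim E' = n-4$. If $n \geq 8$, Lemma \ref{CYCLELEMMA} applied to $E'$ gives $Y$. If $n = 7$, then $E^{\perp} = \F_2 e$ with $Q(e) = 1$. Each of the three nonzero classes of $E'/E^{\perp}$ then contains exactly one singular vector, and we let $Y$ consist of these three. This proves the claim.

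Suppose the conclusion fails for $\sigma$. After subtracting $\sigma(0)$ we may assume $\sigma(0) = 0$. For $x \in X$ and $y \in Y$ the vectors $x$, $y$ and $x-y$ are nonzero and singular. So $Q(\sigma x)$, $Q(\sigma y)$ and $Q(\sigma x - \sigma y)$ are all congruent to $2$ modulo $4$, and therefore so is $B(\sigma x,\sigma y)$. Summing over an odd number of pairs gives
\[ B\Big(\sum_{x \in X} \sigma x, \ \sum_{y \in Y} \sigma y\Big) \equiv 2 \pmod 4. \]
But the first argument lies in $2M$, and the second pairs evenly with all of $M$. This is a contradiction.

Finally, if $T$ were a separated transversal, then $2(T \cap \frac12 M)$ would be the image of a section for which the conclusion fails.
\end{proof}

\section{Odd Primes}
\noindent
In this section $p$ is odd.

\subsection{Two facts from finite geometry}
An \textbf{ovoid} of a nonsingular quadric in $\mathbb{P}^4(\F_p)$ is a set of $p^2+1$ pairwise non-orthogonal points of the quadric.

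\begin{thm}[Ball--Govaerts--Storme \cite{BGS}]
\label{BGSTHM}
For $p$ prime, every ovoid of a nonsingular quadric in $\mathbb{P}^4(\F_p)$ is a hyperplane section.
\end{thm}

\begin{cor}
\label{PLANECOR}
Let $q$ be a nondegenerate quadratic form on $\F_p^3$, and let $O \subset \F_p^3$ be a set of $p^2$ points with $q(x-y) \neq 0$ for all distinct $x,y \in O$. Then $O$ is a coset of an anisotropic plane.
\end{cor}
\begin{proof}
On the quadric $\{[u:x:v] \mid uv = q(x)\}$, the points $[1:x:q(x)]$ and $[1:y:q(y)]$ pair to $q(x-y)$, and each pairs to $1$ with $[0:0:1]$. So the points coming from $O$, together with $[0:0:1]$, form an ovoid. The equation of the hyperplane containing it does not involve $v$. Hence $O$ is an affine plane, and its direction is anisotropic by hypothesis.
\end{proof}

\noindent
The second fact is essentially the nonexistence of ovoids on an elliptic quadric in $\mathbb{P}^5$ \cite{Thas}. We include a proof.

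\begin{prop}
\label{RANK2PROP}
If $A$ is a unimodular $\Z_p$-lattice of rank $2$, then $M = \HH \perp A(p)$ has no separated transversal.
\end{prop}
\begin{proof}
Dividing one isotropic basis vector of $\HH$, and all of $A(p)$, by $p$ gives a lattice $N$ with $[N:M] = p^3$ on which $pQ$ is unimodular. If $T$ is a separated transversal, then $T \cap N$ reduces to a set $O$ of $p^3$ points of $N/pN \cong \F_p^4$, no two of which differ by a singular vector. So $O$ meets every line with singular direction exactly once. The kernel of a nontrivial character of $\F_p^4$ has dimension $3$ and thus contains such a direction, so the character sums to zero over $O$. Then the indicator function of $O$ is constant, which is absurd.
\end{proof}

\subsection{Degrees of maps}
We recall some standard facts about finite differences. Let $E$ be a finite $\F_p$-vector space, $G$ a finite abelian $p$-group and $f: E \ra G$ any map. Put $\Delta_a f(x) = f(x+a)-f(x)$. We say $\deg f \leq d$ if all $(d+1)$-fold differences of $f$ vanish. The degree is finite, because the augmentation ideal of $(\Z/p^j\Z)[E]$ is nilpotent. If $G$ is an $\F_p$-vector space, it is the least degree of a polynomial representing $f$.

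Suppose $\deg f \leq d$ with $d \geq 1$. Then
\[ D^d f(a_1,\ldots,a_d) = \Delta_{a_1} \cdots \Delta_{a_d} f(x) \]
is independent of $x$ and symmetric. It is additive in each variable, since $\Delta_{a+b} = \Delta_a + \Delta_b + \Delta_a\Delta_b$. So it is an $\F_p$-multilinear map into the $p$-torsion of $G$.

Finally, suppose $G = (\Z/p^2\Z)^r$ and $f$ is linear modulo $p$. Then $p\Delta_a^2 f = 0$, and expanding $(1+\Delta_a)^p = 1$ gives
\begin{equation}
\label{CARRYEQ}
\Delta_a^p f = -p\,\Delta_a f.
\end{equation}

\subsection{Primes $p \geq 5$}

\begin{prop}
\label{BIGPPROP}
If $p \geq 5$ and $u \in \Z_p^{\times}$, then $M = \HH \perp \langle pu \rangle$ has no separated transversal.
\end{prop}
\begin{proof}
Suppose $T$ is one; we may assume $0 \in T$. Put $q = pQ$. As in the previous proof there is a lattice $N \supset M$, now of index $p^2$, on which $q$ is unimodular. Let $N'$ be the image of $N$ under an isometry. By Lemma \ref{LOCLEMMA}c), a coset of $N'$ contains $p^2$ points of $T$, and $q$ takes unit values on their nonzero differences. So Corollary \ref{PLANECOR} gives:
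\begin{quote}
$(*)$ \ The points of $T$ in a coset of $N'$ reduce modulo $pN'$ bijectively onto a coset of an anisotropic plane.
\end{quote}

\noindent
{\sc Claim}: Let $t$ and $t+d$ be distinct points of $T$, with $d \in N$ and $d^{\perp}$ isotropic. Then $T \cap (t + \Z_p d + pN) \subset t + \Z_p d$.

As $q(d)$ is a unit, $N = \Z_p d \perp (\Z_p e \oplus \Z_p e')$ with $e$ and $e'$ isotropic. For $j \in \Z$ put
\[ N_j = \Z_p d \oplus p^{-j}\Z_p e \oplus p^{j}\Z_p e', \qquad T_j = T \cap (t + \Z_p d + pN_j). \]
Each $N_j$ is an isometric image of $N$. For $i \in \{j,j+1\}$, the lattice $N_j \cap N_{j+1}$ contains $pN_i$, and its image in $N_i/pN_i$ is a plane containing $d$ and a nonzero singular vector. The anisotropic plane attached by $(*)$ to $t+N_i$ also contains $d$, so the two planes meet exactly in $\F_p d$. Hence
\[ T_j = T \cap \big(t + (N_j \cap N_{j+1})\big) = T_{j+1}. \]
Since $\bigcap_j (\Z_p d + pN_j) = \Z_p d$, the claim follows.

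\medskip
Let $E \subset N/pN$ be the anisotropic plane onto which $T \cap N$ reduces, and let $s: E \ra T \cap N$ be the inverse of reduction. For $d \in N$ reducing to a nonzero $a \in E$, whether $d^{\perp}$ is isotropic is decided by the square class of $q(a)$, and it is isotropic for one of the two classes. Each class occurs on $\frac{p+1}{2} \geq 3$ lines of $E$. So there are pairwise independent $a_1,a_2,a_3 \in E$ to whose lifts the claim applies.

Choose linear forms on $E$ with kernels $\F_p a_1$, $\F_p a_2$, $\F_p a_3$, scaled so that their sum is zero. Extend and lift them to linear maps $\varphi_i: N \ra \Z/p^2\Z$ with $\varphi_1+\varphi_2+\varphi_3 = 0$, and put $f_i = \varphi_i \circ s$. Let $x \in E$ and $d = s(x+a_i)-s(x)$. By the claim, $s(x+ja_i) = s(x) + c_j d$ with $c_j \equiv j \pmod p$. Since $p$ divides $\varphi_i(d)$, we get $f_i(x+ja_i) = f_i(x) + j\varphi_i(d)$. Thus $\Delta_{a_i}^2 f_i = 0$ for each $i$, and as $f_1 = -f_2-f_3$,
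\[ \Delta_{a_1}^2 f_1 = 0, \qquad \Delta_{a_2}^2\Delta_{a_3}^2 f_1 = 0. \]
Modulo $p$, $f_1$ is a nonzero linear form. So by (\ref{CARRYEQ}) its degree $\delta$ is at least $p \geq 5$. Now $D^{\delta} f_1$ is a nonzero linear map on the degree $\delta$ part of $\Sym E$, a polynomial ring in two variables, and it kills all multiples of $a_1^2$ and of $a_2^2a_3^2$. But the ideal generated by two coprime binary forms of degrees $2$ and $4$ contains every form of degree at least $5$. This is a contradiction.
\end{proof}

\subsection{The prime $3$}
Here the preceding argument has only two directions to work with, and we need a larger lattice. Let $U$ be a unimodular $\Z_3$-lattice of rank $4$ which is not isometric to $\HH \perp \HH$, and put $E = U/3U$. In suitable coordinates the form on $E$ is $Q = xy+z^2+w^2$. We write $a \cdot b$ for $B(a,b)$ on $E$, and we identify $3U/9U$ with $E$ by dividing by $3$.

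The singular lines of $E$ are spanned by the ten vectors $(1,0,0,0)$ and $(-z^2-w^2,1,z,w)$. Call this set of vectors $\cP$.

\begin{lemma}
\label{TENLEMMA}
a) Every quadratic form $h$ on $E$ satisfies $\sum_{\lambda \in \cP} h(\lambda) = 0$. \\
b) A quadratic form vanishing on $\cP$ is a multiple of $Q$. \\
c) If $c \in E$ and $\sum_{\lambda \in \cP} (\lambda \cdot c)^2(\lambda \cdot x)^2 = 0$ for all $x \in E$, then $c = 0$.
\end{lemma}
\begin{proof}
a) The polynomial $h(1-Q^2)$ has degree at most $6 < 8$, and its sum over $E$ is twice the sum in question.

b) Subtracting a multiple of $Q$, we may assume there is no term in $xy$. Vanishing at $(1,0,0,0)$ shows there is no term in $x^2$. At the other nine points the form takes the value $-(z^2+w^2)(az+bw) + g(z,w)$, where $a$, $b$ are the coefficients of $xz$, $xw$, and $g$, of degree at most $2$, carries the remaining coefficients. The monomials $z^iw^j$ with $i,j \leq 2$ are independent as functions on $\F_3^2$. Looking at $zw^2$ and $z^2w$ gives $a = b = 0$, and then $g = 0$.

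c) Suppose $c \neq 0$. Since $(\lambda \cdot c)^2$ is $0$ or $1$, part a) shows that $(\lambda \cdot x)^2$ sums to zero over $\lambda \in \cP \cap c^{\perp}$, for every $x$. This set is either a single point or the four points of a nonsingular conic. In the first case choose $x$ not orthogonal to that point. In the second choose $x$ orthogonal to exactly two of the four. The sum is then $1$ or $2$, a contradiction.
\end{proof}

\noindent
The next lemma is the usual computation behind Liouville's theorem on conformal vector fields. We check that it holds in characteristic $3$.

\begin{lemma}
\label{LIOUVILLE}
Let $D: E^{\delta} \ra E$ be symmetric and multilinear, and suppose that $\lambda \cdot D(\lambda,y_2,\ldots,y_{\delta}) = 0$ for all $\lambda \in \cP$ and all $y_i \in E$. \\
a) If $\delta = 2$, then for some $c \in E$ we have $D = D^2 b_c$, where
\[ b_c(x) = 2(c \cdot x)x - (x \cdot x)c. \]
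b) If $\delta \geq 3$, then $D = 0$.
\end{lemma}
\begin{proof}
a) By Lemma \ref{TENLEMMA}b), $a \cdot D(a,y) = Q(a)h(y)$ with $h$ linear. Since $a \cdot D^2b_c(a,y) = 4Q(a)(c \cdot y)$, after subtracting a suitable $D^2 b_c$ we may assume $h = 0$. Polarizing, any two of the three numbers $x \cdot D(y,z)$, $y \cdot D(x,z)$, $z \cdot D(x,y)$ have sum zero. So all three vanish.

b) Fixing the remaining arguments, we may assume $\delta = 3$. Now $a \cdot D(a,b,c) = Q(a)h(b,c)$ with $h$ symmetric and bilinear, so
\[ d \cdot D(a,b,c) + a \cdot D(d,b,c) = (a \cdot d)\,h(b,c). \]
Exchange the pairs $(a,d)$ and $(b,c)$ and add. This shows that
\[ (a \cdot d)\,h(b,c) + (b \cdot c)\,h(a,d) \]
is symmetric in all four variables. Let $e_1,\ldots,e_4$ be an orthogonal basis, and take $a = d = e_i$, $b = e_j$, $c = e_l$ with $j,l \neq i$. By symmetry the expression is zero. For $j \neq l$ this gives $h(e_j,e_l) = 0$. For $j = l$ it says that any two of the four numbers $h(e_i,e_i)/(e_i \cdot e_i)$ have sum zero, so these vanish too. Thus $h = 0$, and $D = 0$ as in part a).
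\end{proof}

\noindent
A \textbf{lift} is a map $s: E \ra U/9U$ with $s(x) \equiv x \pmod 3$. Given a nonzero singular $\lambda \in E$, a lift $s$ and a map $F: E \ra E$, define elements of $\F_3$ by
\[ \alpha_s(x,\lambda) = \tfrac13 Q(\Delta_{\lambda}s(x)), \qquad \alpha_F(x,\lambda) = \lambda \cdot \Delta_{\lambda}F(x). \]
From $Q(v+3w) \equiv Q(v) + 3B(v,w) \pmod 9$ we get $\alpha_{s+3F} = \alpha_s + \alpha_F$. We also get, for $f = s$ as well as for $f = F$,
\begin{equation}
\label{DIFFEQ}
\Delta_y \alpha_f(x,\lambda) = \lambda \cdot \Delta_{\lambda}\Delta_y f(x),
\end{equation}
where differences are taken in $x$. Applying Lemma \ref{LIOUVILLE}b) to $D^{\delta}f$ with $\delta = \deg f$, we conclude:
\begin{equation}
\label{DEGEQ}
\text{if } \deg \alpha_f(\cdot,\lambda) \leq m \text{ for all } \lambda \in \cP, \text{ then } \deg f \leq \max(2,m+1).
\end{equation}

\begin{prop}
\label{THREEPROP}
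For $u \in \Z_3^{\times}$, the lattice $M = U \perp \langle 3u \rangle$ has no separated transversal.
\end{prop}
\begin{proof}
Multiplying $Q$ by a unit, we may assume $M = U \perp \Z_3 e$ with $Q(e) = 3$. Suppose $T$ is a separated transversal. For $(x,z) \in E \times \F_3$, write the corresponding point of $T \cap \frac13 M$ as $\frac13(\sigma(x,z) + \zeta e)$, with $\sigma(x,z) \equiv x$ and $\zeta \equiv z$ modulo $3$. If $(x,z) \neq (x',z')$ and $x-x'$ is singular, then separation means that
\begin{equation}
\label{SEPEQ}
\tfrac13 Q\big(\sigma(x,z)-\sigma(x',z')\big) + (z-z')^2 \neq 0 \quad \text{in } \F_3.
\end{equation}

\noindent
{\sc Step 1}: We extract two identities. Let $s$ be the lift $\sigma(\cdot,0)$ modulo $9$, and let $b(x) \in E$ be the class of $\frac13(\sigma(x,1)-\sigma(x,0))$. Fix $x \in E$ and a nonzero singular $\lambda$, let $\tilde\lambda \in U$ be an isotropic vector reducing to $\lambda$, and put
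\[ g(t,z) = \tfrac13 B\big(\tilde\lambda, \ \sigma(x+t\lambda,z)-\sigma(x,0)\big) \in \F_3. \]
For the points indexed by $(x+t\lambda,z)$ and $(x+t'\lambda,z')$, the left side of (\ref{SEPEQ}) equals
\[ (t-t')\big(g(t,z)-g(t',z')\big) + (z-z')^2. \]
So Corollary \ref{PLANECOR} applies to the nine points $(t,g(t,z),z)$. It shows that $g(t,z) = \alpha t + \beta z$, where $\alpha t^2 + \beta tz + z^2$ is anisotropic. Over $\F_3$ this means $\alpha = \beta^2+1$. Now $\alpha = g(1,0) = \alpha_s(x,\lambda)$. Also $\beta = g(0,1) = \lambda \cdot b(x)$, and $\beta = g(1,1)-g(1,0) = \lambda \cdot b(x+\lambda)$. Therefore
\begin{equation}
\label{KEYEQ}
\alpha_b = 0, \qquad \alpha_s(x,\lambda) = 1 + (\lambda \cdot b(x))^2.
\end{equation}

\noindent
{\sc Step 2}: We show that $b$ is affine. By (\ref{DEGEQ}), (\ref{DIFFEQ}) and Lemma \ref{LIOUVILLE}a), $b - b_c$ is affine for some $c \in E$. Put
\[ \gamma = c \cdot x, \quad \rho = x \cdot x, \quad \eta = \lambda \cdot x, \quad \theta = \lambda \cdot c, \qquad F(x) = \gamma\rho^2 c - \gamma^2\rho\, x. \]
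Then $\lambda \cdot b_c(x) = -(\eta\gamma+\theta\rho)$, and in characteristic $3$
\begin{align*}
\lambda \cdot F(x+t\lambda) &= \theta(\gamma+\theta t)(\rho-\eta t)^2 - \eta(\gamma+\theta t)^2(\rho-\eta t) \\
&= \lambda \cdot F(x) + (\eta\gamma+\theta\rho)^2\,t - \eta^2\theta^2\,t^3.
\end{align*}
Taking $t = 1$, we see that the lift $s' = s - 3F$ satisfies
\begin{equation}
\label{SPRIMEEQ}
\alpha_{s'}(x,\lambda) = 1 + (\lambda \cdot b(x))^2 - (\lambda \cdot b_c(x))^2 + (\lambda \cdot c)^2(\lambda \cdot x)^2.
\end{equation}
This has degree at most $3$ in $x$, so $\deg s' \leq 4$ by (\ref{DEGEQ}).

For $y,y' \in E$, the map $K = \Delta_y\Delta_{y'}s': E \ra E$ is thus a polynomial of degree at most $2$. So for fixed $x$, $\alpha_K(x,\lambda)$ is the sum of a quadratic form and a cubic form in $\lambda$. By (\ref{DIFFEQ}), $\alpha_K = \Delta_y\Delta_{y'}\alpha_{s'}$, and by (\ref{SPRIMEEQ}) this is even in $\lambda$. Hence the cubic form vanishes on $\cP$, and Lemma \ref{TENLEMMA}a) gives $\sum_{\lambda \in \cP}\alpha_K(x,\lambda) = 0$. In other words, all second differences of
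\[ \sum_{\lambda \in \cP}\alpha_{s'}(x,\lambda) = 1 + \sum_{\lambda \in \cP}(\lambda \cdot c)^2(\lambda \cdot x)^2 \]
vanish; we used Lemma \ref{TENLEMMA}a) again to evaluate the sum. The quadratic form in $x$ on the right is therefore zero, and $c = 0$ by Lemma \ref{TENLEMMA}c).

\medskip\noindent
{\sc Step 3}: Write $b(x) = b(0) + Cx$ with $C$ linear. By (\ref{KEYEQ}), $\mu \cdot C\mu = 0$ for all $\mu \in \cP$. By (\ref{KEYEQ}) and (\ref{DEGEQ}), $\deg s \leq 3$. Let $D = D^3 s$. Then (\ref{CARRYEQ}) and (\ref{DIFFEQ}) give, for $\mu \in \cP$,
\[ D(\mu,\mu,\mu) = -\mu, \qquad \mu \cdot D(\mu,y,y') = 2(\mu \cdot Cy)(\mu \cdot Cy'). \]
In particular $\mu \cdot D(\mu,\mu,y') = 0$. By Lemma \ref{TENLEMMA}b) there is a quadratic form $h$ on $E$ with
\[ a \cdot D(a,y,y) - 2(a \cdot Cy)^2 = Q(a)h(y) \quad \text{for all } a,y \in E. \]
Put $y = \mu \in \cP$ and polarize in $a$ at the pair $(\mu,d)$:
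\[ d \cdot D(\mu,\mu,\mu) + \mu \cdot D(d,\mu,\mu) - 4(\mu \cdot C\mu)(d \cdot C\mu) = (\mu \cdot d)\,h(\mu). \]
The left side is $-\mu \cdot d$. So $h(\mu) = -1$ for all ten $\mu \in \cP$, contradicting Lemma \ref{TENLEMMA}a).
\end{proof}

\subsection{Proof of Theorem \ref{MAIN2}}
Suppose $L$ has a separated transversal. By Lemma \ref{LOCLEMMA}, every $L_p$ is maximal, and every orthogonal summand of $L_p$ has a separated transversal. For odd $p$ write $L_p = U \perp A(p)$ as in (\ref{MAXEQ}).

In case b), $A \neq 0$. Moreover $U/pU$ is isotropic, for otherwise $L_p$ would be anisotropic. So $L_p$ has a summand $\HH \perp \langle pu \rangle$, contradicting Proposition \ref{BIGPPROP}.

In case a), Proposition \ref{PARITYPROP} shows that $n \in \{5,6\}$ and that the radical of $L/2L$ has no nonzero singular vector. We first find an odd prime $p$ with $A \neq 0$.

If $n = 6$, the radical has even dimension at most $1$, so the determinant of $B$ on $L$ is odd. It is not $1$, because a positive definite even unimodular lattice has rank divisible by $8$. Let $p$ be a prime dividing it.

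If $n = 5$, choose $d > 0$ so that the rational space $V' = \HH \perp \HH \perp \langle d \rangle$ has the same determinant as $V$. The signatures are $(3,2)$ and $(5,0)$, so the real Hasse invariants differ. By Hilbert reciprocity $V_p \not\cong V'_p$ for some prime $p$, and then $V_p$ does not contain $\HH \perp \HH$. We have $p \neq 2$, since by \S 1.1 we can split off $\HH$ twice from $L_2$. For the same reason $L_p$ is not unimodular, so $A \neq 0$.

In both cases $U$ has rank at least $3$, so it splits off $\HH$. By case b) we have $p = 3$, and by Proposition \ref{RANK2PROP} the rank of $A$ is $1$. Then $U$ has a summand of rank $4$ which is not $\HH \perp \HH$. For $n = 5$ this is $U$ itself, by the choice of $p$. For $n = 6$ it holds because $U$ has rank $5$ and so has rank $4$ summands of either determinant. This contradicts Proposition \ref{THREEPROP}. \qed

\section{Arbitrary Arithmetic Lattices}
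\noindent
In this section $L \subset \R^n$ is arithmetic with $n \geq 5$, the form $Q(x) = c\|x\|^2$ is integral on $L$, and $V = \Q L$. We suppose that $S \subset \R^n$ meets every copy of $L$ in exactly $k$ points.

\subsection{Passage to the $2$-adic space}
A subset of $V_2$ has \textbf{level} $\kappa$ on a $\Z_2$-lattice $M$ if it meets every coset of $M$ in exactly $\kappa$ points.

\begin{lemma}
\label{LEVELLEMMA}
Given $g_1,\ldots,g_r \in \SO(V_2)$, there are an odd integer $m$ and a set $S' \subset V_2$ which has level $km$ on each $g_iL_2$.
\end{lemma}
\begin{proof}
Write $g_i$ as a product of reflections, and approximate the reflecting vectors by vectors of $V$. Since the stabilizer of $L_2$ is open, this gives $\gamma_i \in \SO(V)$ with $\gamma_iL_2 = g_iL_2$. Choose an odd $m_0 > 0$ such that $G = m_0^{-1}L[\frac12]$ contains every $\gamma_iL$, and put $S' = S \cap G$, viewed inside $V_2$.

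As $G$ is dense in $V_2$, each coset of $\gamma_iL_2$ meets $G$ in a coset of $G \cap \gamma_iL_2$. Since $\det\gamma_i = 1$,
\[ [G \cap \gamma_iL_2 : \gamma_iL] = \prod_{p \text{ odd}} [m_0^{-1}L_p : \gamma_iL_p] = m_0^n. \]
Each coset of $\gamma_iL$ is a copy of $L$. So we may take $m = m_0^n$.
\end{proof}

\noindent
The next lemma is a $2$-adic version of the idea of Kolountzakis and Papadimitrakis \cite{KP} that tiling passes from one lattice to another when the dual lattices have suitable lengths. Here only finite sums occur, so no measurability is needed. We write $\vol$ for a Haar measure on $V_2$.

\begin{lemma}
\label{TRANSFERLEMMA}
Let $M_1,\ldots,M_r$ be $\Z_2$-lattices spanning $V_2$ with $Q(M_j^{\#}) \subset Q(L_2^{\#})$. Then there are an odd integer $m$ and a set $S' \subset V_2$ which has level $km\vol(M_j)/\vol(L_2)$ on each $M_j$.
\end{lemma}
\begin{proof}
Let $0 \neq \xi \in M_j^{\#}$. There is a nonzero $\xi' \in L_2^{\#}$ with $Q(\xi') = Q(\xi)$; if $Q(\xi) = 0$, take a multiple of $\xi$. By Witt's theorem $\xi = g\xi'$ for an isometry $g$. Composing if necessary with a reflection fixing $\xi$, we may assume $g \in \SO(V_2)$. So the open sets $(gL_2)^{\#}$ cover the compact set $\bigcup_j M_j^{\#}$. Choose a finite subcover, given by $g_1,g_2,\ldots$, and take $m$ and $S'$ from Lemma \ref{LEVELLEMMA}.

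Let $N$ be a lattice containing all $g_iL_2$ and all $M_j$, and let $C$ be a coset of $N$. The set $S' \cap C$ has $km\vol(N)/\vol(L_2)$ points. Fix a character $\psi$ of $\Q_2$ with kernel $\Z_2$, and put
\[ \Phi(\xi) = \sum_{s \in S' \cap C}\psi(B(s,\xi)). \]
For a lattice $M \subset N$, Fourier analysis on $N/M$ shows that $S' \cap C$ is equally distributed among the cosets of $M$ in $C$ iff $\Phi$ vanishes on $M^{\#} \setminus N^{\#}$. This holds for every $M = g_iL_2$. Hence it holds for every $M = M_j$.
\end{proof}

\subsection{Parity with multiplicities}
Let $U$ be a unimodular $\Z_2$-lattice. For each nonzero singular $\lambda \in U/2U$ fix an isotropic vector $\tilde\lambda \in U$ reducing to it, and form the Kneser neighbor
\[ U_{\lambda} = \{v \in U \mid B(v,\tilde\lambda) \in 2\Z_2\} + \Z_2\,\tfrac12\tilde\lambda. \]
It is integral and has the same volume as $U$, so it is unimodular. Let $\cN(U)$ consist of $U$ and the lattices $U_{\lambda}$. These all lie between $2U$ and $\frac12U$, so we may view them as subgroups of the finite group $G(U) = \frac12U/2U$.

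\begin{prop}
\label{WEIGHTPROP}
Let $U_1,\ldots,U_r$ be unimodular $\Z_2$-lattices of rank $8$. Suppose that $\nu: G(U_1) \times \cdots \times G(U_r) \ra \Z$ has the same sum $\kappa$ over every coset of every subgroup $N_1 \times \cdots \times N_r$ with $N_i \in \cN(U_i)$. Then $2^r \mid \kappa$.
\end{prop}
\begin{proof}
First let $r = 1$ and $U = U_1$, and suppose $\kappa$ is odd. Choosing representatives, regard $\nu$ as a finitely supported function on $\frac12U$. For $x \in U/2U$ let $C_x$ be the set of $v \in \frac12U$ such that $2v$ reduces to $x$. It is a coset of $U$. Put
\[ \sigma(x) = \frac{2}{\kappa}\sum_{v \in C_x}\nu(v)\,v. \]
Since $\kappa$ is a unit, $\sigma$ is a section of $U \ra U/2U$.

Let $x \neq y$ and $\lambda = x-y$. If $\lambda$ is not singular, then $Q(\sigma x-\sigma y)$ is odd. If $\lambda$ is singular, then $C_x \cup C_y$ is also a union of two cosets of $U_{\lambda}$. On these, $B(\tilde\lambda,v)$ is congruent modulo $2\Z_2$ to $a$ and to $a+1$ respectively, for some $a \in \Q_2$. As $\nu$ has the same sum over $C_x$ and $C_y$,
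\[ \frac{\kappa}{2}B(\tilde\lambda,\sigma x-\sigma y) = \sum_{v \in C_x}\nu(v)\big(B(\tilde\lambda,v)-a\big) - \sum_{v \in C_y}\nu(v)\big(B(\tilde\lambda,v)-a\big). \]
Modulo $2$ the right side is the sum of $\nu$ over the second coset of $U_{\lambda}$, which is $\kappa$. Writing $\sigma x-\sigma y = \tilde\lambda+2w$ with $w \in U$, we get
\[ Q(\sigma x-\sigma y) \equiv 2B(\tilde\lambda,w) = B(\tilde\lambda,\sigma x-\sigma y) \equiv 2 \pmod 4. \]
So $\sigma$ contradicts Proposition \ref{PARITYPROP}. Hence $\kappa$ is even.

Now let $r > 1$. The functions $\nu_1: G(U_1) \ra \Z$ which satisfy the hypothesis for some value $\kappa(\nu_1)$ form a subgroup of $\Z^{G(U_1)}$ with torsion-free quotient, hence a direct summand. On it $\nu_1 \mapsto \kappa(\nu_1)/2$ is an integer-valued homomorphism, by the case $r = 1$. Extending it, we find $h: G(U_1) \ra \Z$ such that $\sum_v h(v)\nu_1(v) = \kappa(\nu_1)/2$ for all such $\nu_1$. Then
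\[ \nu'(v_2,\ldots,v_r) = \sum_{v_1}h(v_1)\,\nu(v_1,\ldots,v_r) \]
is integer-valued and satisfies the hypothesis for $U_2,\ldots,U_r$ with sum $\kappa/2$. We conclude by induction.
\end{proof}

\subsection{Dyadic lattices with a given set of values}
It remains to produce a large unimodular summand. The lattice $L_2$ need not have one, but Lemma \ref{TRANSFERLEMMA} lets us enlarge $L_2^{\#}$ as long as we create no new values.

\begin{lemma}
\label{HALFLEMMA}
Let $J$ be a $\Z_2$-lattice of rank at least $4$ with $J^{\#} \subset 2J$. Then for every $x \in J$ there is $y \in J$ with $Q(y) \equiv Q(x)+\frac12 \pmod{\Z_2}$.
\end{lemma}
\begin{proof}
The lattice $J$ is an orthogonal sum of unary blocks $2^{-b}ut^2$, with $u$ a unit and $b \geq 2$, and binary blocks $2^{-b}tt'$ or $2^{-b}(t^2+tt'+t'^2)$, with $b \geq 1$. For a block $C$, let $x_C$ be the component of $x$ in $C$, let $a = Q(x_C)$, and let $I_C$ be the image of $Q(C)-a$ in $\Q_2/\Z_2$. Each $I_C$ contains $0$, and we must show that $\frac12 \in \sum_C I_C$. Suppose not. Let $2^j$ be the order of $a$ in $\Q_2/\Z_2$.

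Let $C$ be unary. Then $Q(C)$ is stable under multiplication by $1+8\Z_2$, so $j \geq 4$ would give $\frac12 \in I_C$. So would $j = 1$, as $-a \in I_C$. If $j = 2$, then $-a \in I_C$ has order $4$. If $j = 0$, then $I_C$ contains $2^{2i-b}u$ for all $i \geq 0$, hence an element of order $4$. If $j = 3$, then $I_C$ contains $-a$ and $3a = -a+\frac12$; call such a block \emph{special}.

Let $C$ be binary. Then $Q(C)$ is stable under multiplication by all units, so $j \geq 2$ would give $\frac12 \in I_C$, as would $j = 1$. Thus $j = 0$, and $I_C$ contains $2^{2i-b}u$ for all $i \geq 0$ and all units $u$. So it contains both $\frac14$ and $-\frac14$.

If $C$ and $C'$ are distinct special blocks, then $I_C+I_{C'}$ contains $\epsilon$ and $\epsilon+\frac12$ for some $\epsilon \in \frac14\Z_2/\Z_2$. So it too contains both $\pm\frac14$.

Now pair off the special blocks, discarding at most one. What remains has rank at least $3$. It consists of pieces of rank $1$, each contributing one of $\pm\frac14$, and pieces of rank $2$, each contributing both. So two different pieces contribute the same element of order $4$. The sum of these is $\frac12$, a contradiction.
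\end{proof}

\begin{prop}
\label{SPLITPROP}
Let $M$ be a $\Z_2$-lattice of rank $n \geq 5$, and suppose that no lattice properly containing $M^{\#}$ has the same set of values as $M^{\#}$. Then, after multiplying $Q$ by a suitable power of $2$, we have $Q(M^{\#})+\Z_2 = Q(M^{\#})$, and $M$ has a unimodular orthogonal summand of rank at least $n-6$.
\end{prop}
\begin{proof}
The set $\cV = Q(M^{\#})$ is compact. Call $i \in \Z$ \emph{good} if for each $v \in \cV$ there is $v' \in \cV$ with $v' \equiv v+2^i \pmod{2^{i+1}\Z_2}$. Lemma \ref{HALFLEMMA}, applied to $M^{\#}(2^{-i-1})$, shows that all large $i$ are good. Since $\cV$ is bounded, not every $i$ is good.

Replacing $Q$ by $2^aQ$ replaces $M^{\#}$ by $2^{-a}M^{\#}$ and $\cV$ by $2^{-a}\cV$, and it preserves the hypothesis. So we may assume that $-1$ is not good and that every $i \geq 0$ is good. Adjusting one binary digit at a time, and using that $\cV$ is closed, we get $\cV+\Z_2 = \cV$.

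Group the blocks of a Jordan splitting to write
\[ M^{\#} = J \perp U \perp K, \qquad J^{\#} \subset 2J, \quad U^{\#} = U, \quad K \subset 2K^{\#}. \]
Since $-1$ is not good, $J$ has rank at most $3$ by Lemma \ref{HALFLEMMA}.

Next, $U$ is integral. Otherwise there is $u \in U$ with $Q(u) \in \frac12+\Z_2$. Then $Q(x+u) \equiv Q(x)+\frac12 \pmod{\Z_2}$ for all $x \in M^{\#}$, and $-1$ would be good.

Finally, suppose $K$ has rank at least $4$. As $B(K,K) \subset 2\Z_2$, the form $Q$ is well defined modulo $4$ on $K/2K$ and additive modulo $2$. On the kernel of $Q$ modulo $2$, which has dimension at least $3$, $\frac12Q$ induces a quadratic form over $\F_2$. So there is $v \in K \setminus 2K$ with $Q(v) \in 4\Z_2$. Then $w = \frac12v$ satisfies $Q(w) \in \Z_2$ and $B(w,M^{\#}) \subset \Z_2$. The larger lattice $M^{\#}+\Z_2w$ therefore has its values in $\cV+\Z_2 = \cV$, contrary to hypothesis.

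Hence $U$ is unimodular of rank at least $n-6$, and $M = J^{\#} \perp U \perp K^{\#}$.
\end{proof}

\subsection{Proof of Theorem \ref{MAIN1}}
Consider the lattices which contain $L_2^{\#}$ and have the same set of values. On all of them $B$ takes values in one fixed fractional ideal, so they all lie in one fixed lattice. Choose a maximal one, and write it as $M^{\#}$ with $M \subset L_2$.

Multiply $Q$ by a power of $2$ as in Proposition \ref{SPLITPROP}. This affects neither the equality $Q(M^{\#}) = Q(L_2^{\#})$ nor Lemma \ref{TRANSFERLEMMA}. Put $r = \lfloor (n-5)/8 \rfloor$. A unimodular $\Z_2$-lattice is an orthogonal sum of binary ones. So the summand given by Proposition \ref{SPLITPROP}, having even rank at least $8r-1$, has rank at least $8r$. Thus
\[ M = U_1 \perp \cdots \perp U_r \perp M' \]
with each $U_i$ unimodular of rank $8$.

For $N_i \in \cN(U_i)$, the lattice $N_1 \perp \cdots \perp N_r \perp M'$ has the same volume as $M$. Its dual takes values in $\Z_2 + Q(M^{\#}) = Q(L_2^{\#})$. By Lemma \ref{TRANSFERLEMMA} there are an odd $m$ and a set $S' \subset V_2$ which has level
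\[ \kappa = \frac{km}{[L_2:M]} \]
on all of these finitely many lattices. Let $\nu$ count the points of $S'$ in the fibers of
\[ \tfrac12U_1 \perp \cdots \perp \tfrac12U_r \perp M' \ra G(U_1) \times \cdots \times G(U_r). \]
By Proposition \ref{WEIGHTPROP}, $2^r \mid \kappa$. Since $m$ is odd, $2^r \mid k$. \qed

\medskip\noindent
Remark: If $L_2$ is itself unimodular, then $Q(L_2^{\#}) = \Z_2$, and the argument applies with $M = L_2$ and $r = \lfloor n/8 \rfloor$. So $k$ is even for $E_8$ and divisible by $8$ for the Leech lattice.

\subsection{The remaining dimensions}
The number $13$ comes from the six dimensions lost in Proposition \ref{SPLITPROP}, and we do not claim that it is optimal. Theorem \ref{MAIN2} does not close the gap, because a Steinhaus set may contain two points for which $Q(s-t)$ is an integer not represented by $L$.

\begin{ques}
Does any arithmetic lattice in $\R^n$ with $5 \leq n \leq 12$ have a Steinhaus set?
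\end{ques}

\end{document}
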